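\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Einstein manifolds with parallel skew torsion:\\ a proof along geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agricola and Ferreira proved that an Einstein manifold with parallel skew
torsion has constant scalar curvature, and that it is compact with finite
fundamental group if it is complete and its scalar $\nabla$-curvature is
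positive. We give a shorter proof, which starts from the definitions and quotes
no result about connections with torsion. The idea is that a geodesic leaving
a point in a principal Ricci direction keeps pointing in such a direction.
Along $n$ mutually orthogonal geodesics of this kind, the torsion only adds a
constant to the Einstein factor, and Schur's classical argument applies.
\end{abstract}

\section{Preliminaries}

\subsection{Introduction}

Sasaki, nearly K\"ahler and nearly parallel $G_2$ manifolds, as well as
naturally reductive spaces, all carry a metric connection $\nabla$ whose torsion
is a $\nabla$-parallel $3$-form $H$; see \cite{FI02,Ag06,CMS21}. In terms of the
Levi-Civita connection $\nabla^g$, it is given by
$$
\nabla_XY=\nabla^g_XY+\tfrac12 H(X,Y),\qquad g(H(X,Y),Z)=H(X,Y,Z).
$$
Agricola and Ferreira \cite{AF14} began the systematic study of the Einstein
condition for connections with skew torsion. Their central result
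\cite[Proposition~2.7 and Corollary~2.9]{AF14} says that, when $\nabla H=0$, this
condition has the same two basic consequences as in Riemannian geometry. First,
the scalar curvatures $s^\nabla$ and $s^g$ are constant. Second, a complete
manifold with $s^\nabla>0$ is compact and has finite fundamental group.

\medskip\noindent{\bf Outline.}
The aim of this note is to simplify the proof of that result. We start from a
remark about Schur's theorem. To compute the divergence of the Ricci tensor at a
point, one does not need the whole equation $\Ric^g=f\,\Id$. It is enough to know
that $\Ric^g(\dot\gamma)=f\dot\gamma$ along $n$ geodesics leaving the point in
orthonormal directions. As this equation is about to be differentiated, one may
even add to $f$ a different constant on each geodesic. We shall see that parallel
skew torsion does exactly this.

Section~\ref{sec:earlier} compares the argument with earlier ones, and
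Section~\ref{sec:notation} derives the one curvature relation that it uses. The
complete proof consists of Lemma~\ref{lem} and Theorem~\ref{thm}. We close with
examples which show the role of the hypotheses.

\subsection{Earlier proofs and related work}\label{sec:earlier}

The proofs known to us first establish a contracted second Bianchi identity for
$\nabla$ and then insert the Einstein equation. They reach this identity in one
of two ways.
\begin{enumerate}
\item One takes two traces of the second Bianchi identity with torsion and
evaluates the additional terms. This is the first proof of
\cite[Corollary~2.6]{AF14}. Ivanov and Stanchev \cite[Sections~3 and~4]{IS23}
carry out the computation for arbitrary skew torsion and recover the parallel
case from a more general formula.
\item One transfers the Riemannian identity to $\nabla$. This is the second proof
of \cite[Corollary~2.6]{AF14}, and it is the shortest earlier argument that we
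know. It quotes the comparison formulas for the curvatures of $\nabla$ and
$\nabla^g$ \cite{FI02}, the vanishing of $\delta H$ for parallel torsion, and the
equality of the $\nabla$-divergence and the Riemannian divergence of symmetric
tensors \cite[Proposition~A.2]{Ag06}.
\end{enumerate}
The argument below needs no Bianchi identity for $\nabla$, no comparison of
divergences, and no information on $\delta H$ or on the skew part of
$\Ric^\nabla$. It uses instead that the velocity of a geodesic is parallel for
both connections. Of the curvature comparison, only the sectional curvatures are
needed, and for these all terms but one vanish because a $3$-form is evaluated on
a repeated argument.

Two steps are taken over from \cite{AF14}: the observation that the correction
to the Ricci tensor is $\nabla$-parallel, and the use of its sign to apply Myers'
theorem. Lemma~\ref{lem} is also known. It is the symmetric part of the Ricci
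formula in \cite[Section~2]{FI02}; see also \cite[Section~5]{Re11}. The closest
relatives of our geodesic argument belong to the theory of Killing tensors.
Jelonek \cite[Corollary~1.3]{Je08} shows that, for a Killing tensor $K$, an
eigendistribution contains $\nabla^g_XX$ for all its sections $X$ if and only if
$(\nabla^g_XK)X=0$ on it. The Ricci tensor of a naturally reductive space is
treated as a Killing tensor, by means of the canonical connection, in
\cite[Section~4]{HMS16}. Neither result is used here.

\subsection{Notations and a curvature relation}\label{sec:notation}

Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $n$, $H$ is a
$3$-form on $M$, and $e_1,\dots,e_n$ is an orthonormal basis of a tangent space.
We write
$$
\nabla_X=\nabla^g_X+A_X,\qquad g(A_XY,Z)=\tfrac12H(X,Y,Z).
$$
Each $A_X$ is skew-adjoint, so that $\nabla g=0$. Moreover, $A_XY=-A_YX$, and in
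particular $A_XX=0$. For both connections our conventions are
$$
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad
\Ric(X,Y)=\sum_j g(R(e_j,X)Y,e_j),\qquad s=\tr_g\Ric,
$$
and we also regard $\Ric^g$ as a self-adjoint endomorphism of $TM$.

The proof relies on two textbook facts about the Levi-Civita connection (see
\cite{Be87}). The first is the contracted Bianchi identity
\begin{equation}\label{bianchi}
\sum_i(\nabla^g_{e_i}\Ric^g)\,e_i=\tfrac12\grad s^g .
\end{equation}
The second is Myers' theorem \cite{My41}: if $g$ is complete and
$\Ric^g\geq c\,\Id$ for a constant $c>0$, then $M$ is compact and $\pi_1(M)$ is
finite. These are the facts by which one proves the case $H=0$ of the theorem.

The torsion enters through the self-adjoint, positive semi-definite endomorphism
$Q$ defined by
$$
g(QX,Y)=\sum_j g(A_Xe_j,A_Ye_j).
$$
In the notation of \cite{AF14}, this bilinear form is $S/4$.

\begin{lemma}\label{lem}
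For every $3$-form $H$ and every tangent vector $X$,
$$
\Ric^\nabla(X,X)=\Ric^g(X,X)-g(QX,X).
$$
\end{lemma}

\begin{proof}
Inserting $\nabla=\nabla^g+A$ into the definition of curvature gives
$$
R^\nabla(Y,X)=R^g(Y,X)+(\nabla^g_YA)_X-(\nabla^g_XA)_Y+[A_Y,A_X].
$$
Apply this to $X$ and take the inner product with $Y$. The two derivative terms
become $\frac12(\nabla^g_YH)(X,X,Y)=0$ and $\frac12(\nabla^g_XH)(Y,X,Y)=0$. Since
$A_XX=0$, the commutator contributes
$-g(A_XA_YX,Y)=g(A_YX,A_XY)=-|A_XY|^2$. Now sum over $Y=e_1,\dots,e_n$.
\end{proof}

\section{Einstein metrics with parallel skew torsion}

\subsection{Curvature properties}

\begin{definition}[{\cite[Definition~2.2]{AF14}}]
We call $(M,g,H)$ $\nabla$-Einstein if the symmetric part of $\Ric^\nabla$ equals
$fg$, where $f$ is the function $s^\nabla/n$. If also $\nabla H=0$, we call it
Einstein with parallel skew torsion.
\end{definition}

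A non-zero $3$-form requires $n\geq3$. This bound is implicit in \cite{AF14} and
cannot be omitted; see Example~\ref{ex:surface}.

\begin{theorem}[Agricola--Ferreira]\label{thm}
Let $(M,g,H)$ be Einstein with parallel skew torsion, of dimension $n\geq3$.
\begin{enumerate}
\item The scalar curvatures $s^\nabla$ and $s^g$ are constant.
\item If $g$ is complete and $s^\nabla>0$, then $M$ is compact and $\pi_1(M)$ is
finite.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem}, the Einstein equation reads
\begin{equation}\label{einstein}
\Ric^g=f\,\Id+Q .
\end{equation}
Being a contraction of $H\otimes H$ with the metric, $Q$ is $\nabla$-parallel.
In particular, $\tr Q=s^g-nf$ is constant.

Fix $p\in M$ and an orthonormal basis of $T_pM$ with $Qe_i=q_ie_i$. Let $\gamma_i$
be the geodesic of $g$ with $\dot\gamma_i(0)=e_i$. Since $A_XX=0$, its velocity is
parallel for \emph{both} connections. Thus $Q\dot\gamma_i-q_i\dot\gamma_i$ is
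$\nabla$-parallel and vanishes at $p$, so it vanishes along $\gamma_i$. By
\eqref{einstein},
$$
\Ric^g(\dot\gamma_i)=(f\circ\gamma_i+q_i)\,\dot\gamma_i .
$$
Differentiating this at $p$ with the other connection, $\nabla^g$, we get
\begin{equation}\label{key}
(\nabla^g_{e_i}\Ric^g)\,e_i=df(e_i)\,e_i .
\end{equation}
Summing over $i$ and using \eqref{bianchi} gives
$\grad f=\frac12\grad s^g=\frac n2\grad f$. As $n\neq2$, the function $f$ is
constant, and so are $s^\nabla=nf$ and $s^g=nf+\tr Q$.

Finally, $Q\geq0$ gives $\Ric^g\geq f\,\Id$, and the second claim follows from
Myers' theorem.
\end{proof}

Since $A_XX=0$, the two connections have the same geodesics. It therefore makes
no difference whether completeness refers to $g$ or to $\nabla$.

\begin{remark}\label{rem:more}
The eigenvalues $0\leq q_1\leq\dots\leq q_n$ of the parallel endomorphism $Q$ are
constant. Hence all principal Ricci curvatures $f+q_i$ of $g$ are constant, and
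in the second claim the hypothesis $s^\nabla>0$ may be relaxed to $f+q_1>0$.
\end{remark}

\begin{remark}
The connection which makes $H$ parallel does not have to be the one in the
Einstein equation. Suppose that $(M,g,H)$ is $\nabla$-Einstein and that
$\nabla'H=0$ for some metric connection $\nabla'$ with skew torsion. Then $Q$ and
the $\dot\gamma_i$ are $\nabla'$-parallel, and the same proof yields both claims.
\end{remark}

\subsection{Examples}

Nothing in this section is needed for the proof above.

\subsubsection{Low dimensions}

\begin{example}\label{ex:surface}
On a surface, $H=0$ and every metric satisfies $\Ric^g=\frac12s^g\,\Id$. The
paraboloid $z=x^2+y^2$ is complete and non-compact, and its curvature is positive
and non-constant. So both claims of Theorem~\ref{thm} fail for $n=2$.
\end{example}

\begin{example}\label{ex:three}
Let $M^3$ be oriented with constant sectional curvature $\kappa$, and let
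$H=2c\,\mathrm{vol}_g$ for a function $c$. Then $A_XY=c\,X\times Y$ and
$Q=2c^2\,\Id$. By Lemma~\ref{lem}, $M$ is $\nabla$-Einstein with
$f=2(\kappa-c^2)$. For non-constant $c$ on $S^3$, this is
\cite[Example~2.4]{AF14}, which shows that some hypothesis on the torsion is
necessary. For constant $c$ the torsion is parallel, because every metric
connection preserves $\mathrm{vol}_g$. Taking $M=\R^3$ or a flat torus, we see
that the inequality $f+q_1>0$ of Remark~\ref{rem:more} has to be strict.
\end{example}

\subsubsection{Sasaki manifolds}

The constants $q_i$ can really differ from one geodesic to another. To see this,
let $(M^{2k+1},g,\xi,\eta,\varphi)$ be a Sasaki manifold. Then
$d\eta=2\sum_{j=1}^k e^{2j-1}\wedge e^{2j}$ in a suitable orthonormal basis of
$\ker\eta$, and $\Ric^g\xi=2k\,\xi$. The torsion $H=\eta\wedge d\eta$ is
$\nabla$-parallel \cite[Section~8]{FI02}. From $A_{e_1}e_2=\xi$,
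$A_{e_1}\xi=-e_2$ and the analogous relations, we read off
$$
Q=2\,\Id\ \text{ on }\ker\eta,\qquad Q\xi=2k\,\xi .
$$
Thus \eqref{einstein} holds if and only if $f=0$ and $\Ric^g=2\,\Id$ on
$\ker\eta$. This criterion is known; see \cite{Ch26} for a more general version.

\begin{example}
Suppose that $\Ric^g=a\,\Id$ on $\ker\eta$ for a constant $a>-2$. For $t>0$,
Tanno's deformation $g_t=tg+(t^2-t)\,\eta\otimes\eta$ is a Sasaki metric with
contact form $t\eta$, and
$$
\Ric^{g_t}=\frac{a+2-2t}{t}\,\Id\quad\text{on }\ker\eta ;
$$
see \cite{Ta68} and \cite[Proposition~18]{BGM06}. Consequently, $g_t$ with the
torsion $t^2\eta\wedge d\eta$ is Einstein with parallel skew torsion exactly when
$t=(a+2)/4$. Its principal Ricci curvatures are then $2$ and $2k$. For an
Einstein--Sasaki metric we have $a=2k$, and hence $t=(k+1)/2$.

The existence of such a deformation is stated in \cite[Section~2.3.4]{AF14}. In
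the arXiv version, the parameter for an Einstein--Sasaki metric is obtained as a
root of a quintic and lies in $(0,1)$, which disagrees with the value found here.
The round $S^3$ provides a check: by Example~\ref{ex:three} with $\kappa=c=1$, it
is already $\nabla$-Einstein at $t=1$.
\end{example}

\end{document}
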